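\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\bYY}{\overline{\YY}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\bU}{\overline{U}}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\vth}{\vartheta}

\begin{document}

\title{A short proof of the lower bound on the displacement\\
of particles in 2D Gibbsian particle systems}
\author{Claude}
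\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fiedler and Richthammer showed that in a 2D Gibbsian particle system with rather
general spins and interaction, the particles near the center of a box of side $2n$
can be shifted by an amount of order $\sqrt{\log n}$ without changing local structures
or probabilities much. We give a short proof of their theorem, with the same hypotheses
and conclusions. The shift is defined as the largest solution of a system of
inequalities. It is a Lipschitz function of the particle positions, so no inverse
transformation has to be constructed, and all probability estimates reduce to one
moment bound.
\end{abstract}

\section{Introduction}

Two-dimensional particle systems are expected to crystallize at low temperature or high
density, but such a crystal cannot keep its particles close to fixed lattice sites.
For the harmonic crystal in a box of side $2n$, R.~Peierls found fluctuations of order
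$\sqrt{\log n}$ (\cite{P}). The symmetry argument of N.D.~Mermin and H.~Wagner
(\cite{MW}) was carried over to continuum Gibbs measures by J.~Fr\"ohlich and
C.-E.~Pfister (\cite{FP}), and T.~Richthammer extended it to hard cores, discontinuous
interactions and spins (\cite{R1,R2}). P.~Mi\l o\'s and R.~Peled made his method
quantitative for random surfaces (\cite{MP}). The lower bound $\sqrt{\log n}$ was then
obtained for hard disks in \cite{R3}, and for general interactions by M.~Fiedler and
T.~Richthammer in \cite{FR}. Our purpose is to give a simpler proof of the main theorem
of \cite{FR}.

That theorem provides a bijection of configurations which fixes the outside of the box,
shifts its center by $c\sqrt{\log n}$, and changes probabilities only mildly.
Since hard cores must be respected, the shift of a particle has to depend on the other
particles. In \cite{FR} it is defined by a recursion that moves one cluster at a time
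and has a discontinuous cut-off. A second recursion, analyzed in five lemmas, inverts
the first. The density is then computed by transforming one particle at a time, and six
integrals are estimated separately. The present proof differs in three ways:
\begin{itemize}
\item
The shift is the largest solution of the inequalities \eqref{equ:feasible}. The
deterministic constraints of the theorem, as well as the preservation of the hard core,
can be read off from these inequalities. Edges are just pairs at distance zero, so
clusters need no separate treatment.
\item
This largest solution is the minimum of finitely many triangular Lipschitz maps of the
particle positions. Surjectivity follows from Brouwer's theorem, injectivity and the
form of the Jacobian from comparison with one of these maps, and the density from the
usual change of variables formula.
\item
A single random weight $Q$ controls the bad configurations, the energy and the
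Jacobian, so only one expectation has to be estimated.
\end{itemize}

Several ingredients are taken from earlier work. Shifting in two opposite directions is
the device of \cite{FP}. Encoding the rough part of an interaction by random edges goes
back to D.~Ioffe, S.~Shlosman and Y.~Velenik (\cite{ISV}). The idea of slowing down
particles near the hard core, the triangular structure and the use of Ruelle bounds
along paths are from \cite{R1,R2}. We use the shift profile of \cite{R3,FR} and
essentially the good set of \cite{FR}. Our function $F$ is a variant, with unbounded
range of influence, of the slow-down function in Section~2.2 of \cite{MP}. The greedy
choice in the proof of Lemma~\ref{Lem:order} is the one made in all these constructions,
and also in Dijkstra's algorithm (\cite{D}). Our contribution is the extremal
description of the shift and the short arguments it allows. No result of the papers
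above is used. We rely only on Brouwer's theorem, Rademacher's theorem and the change of
variables formula for Lipschitz maps.

Section~\ref{Sec:2} contains the setting and the theorem. Section~\ref{Sec:3} constructs
the transformation and derives the theorem from six lemmas, which are proved in
Section~\ref{Sec:4}.

\section{Setting and result}\label{Sec:2}

The definitions in this section are those of \cite{FR}.

\subsection{Interactions}

A particle $y=(x,\si)\in\R^2_S:=\R^2\times S$ has a position $x$ and a spin $\si$, where
$S$ is a probability space whose diagonal is measurable. We write $dy$ for the product of
Lebesgue measure and the measure on $S$. The Euclidean norm $\|.\|$, the maximum norm
$\|.\|_\infty$, translations and membership in subsets of $\R^2$ refer to positions.
Let $e_1:=(1,0)$ and $\La_r:=[-r,r]^2$.

A \emph{potential} is a measurable function $U:\R^2\times S^2\to\R\cup\{\infty\}$ with
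$U(x,\si,\si')=U(-x,\si',\si)$. Its hard core is $K^U:=\{U=\infty\}$. A set
$K\subset\R^2\times S^2$ is \emph{symmetric} if $1_K$ is a potential. We let
$\|K\|:=\sup\{\|x\|:(x,\si,\si')\in K\}$, with $\|\emptyset\|:=0$, and
\[
K_\ep:=\{(x+x',\si,\si'):(x,\si,\si')\in K,\ \|x'\|<\ep\}.
\]
Functions and sets on $\R^2\times S^2$ are applied to pairs of particles by
$U(y,y'):=U(x-x',\si,\si')$. For a function $f\ge0$ of two particles we abbreviate
$[f]:=\sup_y\int f(y,y')\,dy'$.

\begin{Def}\label{Def:smooth}
A potential $U$ is smoothly approximable if for each $\ga>0$ there are a symmetric set
$K\supset K^U$ and real-valued potentials $\bU,u,\psi$, with $U=\bU-u$ and $u\ge0$ on
$K^c$, such that all $K_\ep$ are measurable,
\begin{gather}
\|K\|<\infty,\qquad [1_{K\setminus K^U}]<\ga,\qquad
\lim_{\ep\to0}\,[1_{K_\ep\setminus K}]=0, \label{equ:K}\\
[1_{K^c}(u\wedge1)]<\ga,\qquad
\big[1_{K^c}(u\wedge1+\psi)(1\vee\|y-y'\|^2)\big]<\infty, \label{equ:u}
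\end{gather}
and, whenever $(y,y')\in K^c$, $(y+se_1,y')\in K^c$ and $|s|\le\frac12\|y-y'\|$,
\begin{equation}\label{equ:psi}
|\partial_s^2\,\bU(y+se_1,y')|\le\psi(y,y').
\end{equation}
\end{Def}
The values on $K$ play no role here. We set $\psi:=0$ on $K$, and we allow any
nonnegative values of $u$ on $K$, for instance $0$.

\subsection{Gibbs measures}

Let $\YY$ be the set of configurations, i.e.\ of sets $Y\subset\R^2_S$ for which
$Y_\La:=Y\cap\La$ is finite for all bounded $\La$. It carries the $\si$-algebra generated
by the counting variables. Let $E(Y)$ be the set of unordered pairs $yy'$ of distinct
particles of $Y$, let $E_\La(Y)$ consist of the pairs with at least one particle in
$\La$, and let $H_\La(Y):=\sum_{b\in E_\La(Y)}U(b)$. For $\be,z>0$, a bounded Borel set
$\La$ and $Y'\in\YY$ we define a measure $\nu_\La(.|Y')$ with total mass $Z_\La(Y')$ by
\begin{equation}\label{equ:nu}
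\int f\,d\nu_\La(.|Y'):=\sum_{k\ge0}\frac{z^k}{k!}\int_{\La^k}
(fe^{-\be H_\La})\big(\{y_1,\dots,y_k\}\cup Y'_{\La^c}\big)\,dy_1\dots dy_k .
\end{equation}

\begin{Def}
A measurable set $\YY'\subset\YY$ is admissible if it is invariant under changes of the
configuration in bounded regions, and if for all $Y\in\YY'$ and all bounded Borel sets
$\La$ the negative terms of $H_\La(Y)$ are summable and $Z_\La(Y)<\infty$. The set $\G$
of Gibbs measures consists of the probability measures $\mu$ on $\YY$ with $\mu(\YY')=1$
such that, for all these $\La$,
\begin{equation}\label{equ:DLR}
\mu=\int\mu(dY')\,Z_\La(Y')^{-1}\nu_\La(.|Y').
\end{equation}
A constant $\xi>0$ is a Ruelle bound if for all $\mu\in\G$ and all finite $X\in\YY$
\[
\rho_\mu(X):=z^{|X|}\int\mu(dY)\exp\Big(-\be\sum_{b\in E(X)}U(b)
-\be\sum_{y\in X,\,y'\in Y}U(y,y')\Big)\le\xi^{|X|}.
\]
\end{Def}
By \eqref{equ:DLR}, almost surely no pair of particles lies in $K^U$. Moreover, for
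measurable $f\ge0$,
\begin{equation}\label{equ:Ruelle}
\int\mu(dY)\sum_{\substack{y_1,\dots,y_m\in Y\\ \text{distinct}}}f(y_1,\dots,y_m)
=\int f\rho_\mu\,dy_1\dots dy_m\le\xi^m\int f\,dy_1\dots dy_m.
\end{equation}
Indeed, by monotone convergence we may assume that $f$ vanishes outside $\La^m$. In
\eqref{equ:nu} the sum over $m$-tuples gives $k!/(k-m)!$ equal terms. Splitting off the
activity and energy of the $m$ chosen particles and applying \eqref{equ:DLR} to the other
$k-m$ gives the equality.

\subsection{Edge process}

Let $\bYY:=\{(Y,B):Y\in\YY,\ B\subset E(Y)\}$. Its $\si$-algebra is generated by the
numbers of particles in measurable sets and the numbers of edges of $B$ between two such
sets. Given $Y$, the kernel $\pi_n(.|Y)$ produces $(Y,B)$ by putting each
$b\in E_{\La_n}(Y)$ into $B$ independently with probability $1-e^{-\be u(b)}$.

\subsection{Result}

The following is Theorem~1 of \cite{FR}.

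\begin{Thm}\label{Thm:1}
Let $U$ be a smoothly approximable potential, $\be,z>0$, $\YY'$ admissible and $\xi$ a
Ruelle bound. Let $K,\bU,u$ be as in Definition~\ref{Def:smooth} for
$\ga:=\frac1{3\xi(1\vee\be)}$, and let $\de>0$. There are a measurable set
$G\subset\bYY$ and constants $C,N>0$ such that for all $c\in[0,C]$ and $n\ge N$ there is a
map $\T_n:\bYY\to\bYY$ with the following properties.
\begin{enumerate}[\upshape(T1)]
\item For each $\bY=(Y,B)\in\bYY$ there is a function $t=t_n^{\bY}:Y\to[0,\infty)$ such
that $\T_n$ moves each $y\in Y$ to $y+t(y)e_1$ and carries the edges along.
\item For all $\bY$, particles outside $\La_n$ do not move, and particles in $\La_n$ stay
in $\La_n$.
\item If $\bY\in G$, then $t(y)=c\sqrt{\log n}$ for all $y\in Y_{\La_{\sqrt n}}$.
\item For all $\bY$ and $y,y'\in Y$ we have $t(y)=t(y')$ if $yy'\in B$ or $(y,y')\in K$.
\item For all $\bY$ and $y,y'\in Y$ we have $|t(y)-t(y')|\le\de\|y-y'\|$.
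\item $\mu\otimes\pi_n(G)\ge1-\de$ for all $\mu\in\G$.
\item Let $\T_n^-$ move each $y$ to $y-t(y)e_1$ instead, with the same $t$. Then $\T_n$
and $\T_n^-$ are bijective, and for all $\mu\in\G$ and all measurable $D\subset\bYY$
\[
\tfrac12\big(\mu\otimes\pi_n(\T_nD)+\mu\otimes\pi_n(\T_n^-D)\big)
\ge\mu\otimes\pi_n(D)-\de .
\]
\end{enumerate}
\end{Thm}
Corollary~1 of \cite{FR} turns these properties into a bound on the displacement of a
single identified particle. It does not depend on how $\T_n$ is constructed.

\section{Proof of the result}\label{Sec:3}

We may assume $\de\le\frac14$. We write $\P:=\mu\otimes\pi_n$ and $\E$ for its
expectation. No constant will depend on $\mu\in\G$, $n$ or $c$. Measurability is
discussed in Subsection~\ref{Sec:meas}.

We begin with the good set. Let $d_K(y,y')$ be the Euclidean distance from $x-x'$ to the
set $\{0\}\cup\{x'':(x'',\si,\si')\in K\}$. The function $d_K$ is symmetric,
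$1$-Lipschitz in each position, and
\[
\|y-y'\|-\|K\|\le d_K(y,y')\le\|y-y'\|,\qquad
\{d_K<\ep\}=K_\ep\cup\{\|y-y'\|<\ep\}.
\]
Let $g:=1_{\{d_K<\ep\}\setminus K^U}+1_{K^c}(\be u\wedge1)$. By \eqref{equ:K},
\eqref{equ:u} and the choice of $\ga$ we have
$\xi[g]\le\frac23+\xi[1_{K_\ep\setminus K}]+4\xi\ep^2$. So we can fix $\ep\in(0,1)$ with
\begin{equation}\label{equ:g}
\xi[g]\le\tfrac34,\qquad A:=1\vee\xi\big[(g+\psi)(1\vee\|y-y'\|^2)\big]<\infty .
\end{equation}
For $\bY=(Y,B)$ and $y,y'\in Y$ we set
\[
d(y,y'):=0\ \text{ if }yy'\in B,\qquad d(y,y'):=d_K(y,y')\ \text{ otherwise}.
\]
Distinct particles are \emph{linked}, written $y\sim y'$, if $d(y,y')<\ep$. A \emph{path}
is a sequence of one or more distinct particles in which consecutive ones are linked.
For $y\in Y$ let
\begin{equation}\label{equ:Q}
Q(y):=1+\sum_{m\ge1}\ \sum_{\substack{\text{paths }y_1,\dots,y_m\\ \text{in }Y\setminus\{y\}}}
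\big(1_{\{y\sim y_1\}}+\psi(y,y_1)\big)\|y-y_m\|^2 .
\end{equation}

\begin{Lem}\label{Lem:moment}
The set $B$ is $\P$-a.s.\ finite. There is a constant $M$ such that for all measurable
$f\ge0$
\[
\E\sum_{y\in Y}f(y)Q(y)\le M\int f(y)\,dy .
\]
\end{Lem}

Let $\ell(y):=s\log s$, where $s:=e\vee\|y\|_\infty$, and note that
$\int\ell^{-2}dy=12$. With $L:=\sqrt{24M/\de}$ we define
\[
G:=\{\bY:\ \|y_0-y_m\|\le L\ell(y_0)\text{ for every path }y_0,\dots,y_m\}.
\]
Outside $G$ we have $\sum_yQ(y)/(L\ell(y))^2\ge1$. Thus Lemma~\ref{Lem:moment} gives
\begin{equation}\label{equ:bad}
\P(G^c)\le 12M/L^2=\de/2,
\end{equation}
which proves (T6).

\bigskip

Next we define the shift. With $\al:=3c/\sqrt{\log n}$ and
$r(y):=n^{2/3}\vee\|y\|_\infty$ let
\[
\phi(y):=1_{\La_n}(y)\,\al\log\frac n{r(y)},\qquad a(y):=1_{\La_n}(y)\,\frac{\al}{r(y)} .
\]
Then $\phi=c\sqrt{\log n}$ on $\La_{n^{2/3}}$. Since $\phi(y')\ge\al\log(n/r(y'))$ for
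every $y'$, we have for all $y,y'$
\begin{equation}\label{equ:phi}
\phi(y)-\phi(y')\le1_{\La_n}(y)\,\al\log\Big(1+\frac{\|y-y'\|}{r(y)}\Big)
\le a(y)\|y-y'\| .
\end{equation}
In particular $\phi$ is $\al$-Lipschitz. Put $\kappa:=\be/2+2/\ep^2$ and
$C:=\sqrt{\de/(100\kappa M)}$, and choose $N\ge8$ so that for all $n\ge N$ and $c\le C$
\begin{equation}\label{equ:N}
\al\Big(1+\frac{\|K\|}\ep\Big)\le\frac\de2,\qquad
\al\log(1+L\log n)\le\frac{\de\ep}2,\qquad
\sqrt n\,(1+L\log n)\le n^{2/3}.
\end{equation}
As $\int a^2dy=\al^2(4+\frac83\log n)\le50c^2$, Lemma~\ref{Lem:moment} shows that
\begin{equation}\label{equ:Sigma}
\Sigma:=\sum_{y\in Y}a(y)^2Q(y)\qquad\text{satisfies}\qquad\kappa\,\E\Sigma\le\de/2 .
\end{equation}

For $p,q,\tau\ge0$ and $\theta:=1\wedge(q/\ep)$ let
\begin{equation}\label{equ:F}
\begin{split}
F(p,q,\tau)&:=\min\{p,\ \tau+\de q,\ (1-\theta)\tau+\theta p\}\\
&\phantom{:}=p\wedge\Big(\tau+q\Big(\de\wedge\frac{(p-\tau)^+}\ep\Big)\Big).
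\end{split}
\end{equation}
(Both expressions equal $p$ if $p\le\tau$, and both equal
$\min\{p,\tau+\de q,\tau+q(p-\tau)/\ep\}$ if $p>\tau$.) By the first expression, $F$ is
nondecreasing and $1$-Lipschitz in $p$ and in $\tau$, and $F\ge p\wedge\tau$. By the
second, $F$ is Lipschitz in $q$ with constant $\de\wedge((p-\tau)^+/\ep)$. The bound $\de$
on this slope will give bijectivity, and the bound $(p-\tau)^+/\ep$ will keep the Jacobian
under control.

We call $s:Y\to[0,\infty)$ \emph{feasible} if
\begin{equation}\label{equ:feasible}
s(y)\le F_{y,y'}(s(y')):=F\big(\phi(y),d(y,y'),s(y')\big)\qquad\text{for all }y,y'\in Y .
\end{equation}
The zero function is feasible. Since $F$ is nondecreasing in $\tau$, so is the pointwise
supremum of all feasible functions. \emph{We define $t$ to be this largest feasible
function}, and we define $\T_n^+:=\T_n$ and $\T_n^-$ by (T1) and (T7). Feasibility gives
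\begin{equation}\label{equ:t}
0\le t\le\phi,\qquad|t(y)-t(y')|\le\de\,d(y,y')\le\de\|y-y'\| .
\end{equation}
This proves (T4) and (T5), and it shows that distinct particles remain distinct. It also
proves (T2), for both directions, because $\phi(y)\le\al\operatorname{dist}(y,\La_n^c)$
and $\al<1$.

\bigskip

To analyze $t$, let $\eta=(y_1,\dots,y_k)$ be an enumeration of $Y_{\La_n}$. We write
$y'\prec y_i$ if $y'\in Y_{\La_n^c}\cup\{y_1,\dots,y_{i-1}\}$. Let $t^\eta:=0$ on
$Y_{\La_n^c}$ and, for $i=1,\dots,k$,
\begin{equation}\label{equ:teta}
t^\eta(y_i):=\phi(y_i)\wedge\min_{y'\prec y_i}F_{y_i,y'}(t^\eta(y')).
\end{equation}
The minimum ranges over finitely many values, since $F_{y_i,y'}(0)\in\{0,\phi(y_i)\}$
whenever $y'$ is far enough from $y_i$. An empty minimum is $\infty$.

\begin{Lem}\label{Lem:order}
We have $t\le t^\eta$ for every enumeration $\eta$. There is an enumeration, called
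optimal, such that $t=t^\eta$ and $t(y_1)\le\dots\le t(y_k)$.
\end{Lem}

Fix an optimal enumeration. If $t(y)<\phi(y)$, we choose a \emph{parent} $y^*\prec y$ with
$t(y)=F_{y,y^*}(t(y^*))$. Note that $t(y^*)\le t(y)$. Passing to parents as long as
possible leads from any $y\in Y$ through finitely many distinct particles to a
\emph{root} $\hat y$, possibly $y$ itself, with
\begin{equation}\label{equ:root}
\phi(\hat y)=t(\hat y)\le t(y).
\end{equation}

\begin{Lem}\label{Lem:good}
If $\bY\in G$, then $y,y^*,\dots,\hat y$ is a path for every $y\in Y$.
\end{Lem}

If $\bY\in G$ and $y\in Y_{\La_{\sqrt n}}$, it follows that
$\|\hat y\|_\infty\le\sqrt n(1+L\log n)\le n^{2/3}$. Hence
$c\sqrt{\log n}=\phi(\hat y)\le t(y)\le\phi(y)=c\sqrt{\log n}$, which proves (T3).

\bigskip

It remains to prove (T7). We label the particles in $\La_n$ by $1,\dots,k$ and let
$v\in[-n,n]^k$ be the vector of their first coordinates. All other data form the
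\emph{frame} $\omega$: the number $k$, the second coordinates and spins of the labelled
particles, the configuration $Y_{\La_n^c}$, and the edges, regarded as pairs of labels or
outside particles. We write $\bY_v$ for the configuration given by $\omega$ and $v$. The
maps $\T_n^\pm$ keep the frame and act on $v$ by
\[
T^\pm v:=v\pm t(v),\qquad t(v)=(t_1(v),\dots,t_k(v)),
\]
where $t_i(v)$ is the shift of particle $i$. The definitions of $t$ and $t^\eta$,
\eqref{equ:t} and the proof of Lemma~\ref{Lem:order} apply equally if labelled particles
coincide or lie outside $\La_n$, provided that they are still treated as labelled. So for
a fixed frame, $t$ and the $k!$ functions $t^\eta$ are maps $\R^k\to\R^k$.

\begin{Lem}\label{Lem:bijective}
For every frame, $T^\pm$ is a Lipschitz bijection of $\R^k$ that maps $[-n,n]^k$ onto
itself. The maps $\T_n^\pm$ are bijective.
\end{Lem}

\begin{Lem}\label{Lem:Jacobian}
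Let $J^\pm:=|\det DT^\pm|$. For every frame and almost every $v\in[-n,n]^k$ with
$\bY_v\in G$ we have $\sqrt{J^+(v)J^-(v)}\ge e^{-2\Sigma/\ep^2}$, where
$\Sigma=\Sigma(\bY_v)$.
\end{Lem}

Since $B$ is a.s.\ finite, \eqref{equ:nu} and \eqref{equ:DLR} for $\La=\La_n$ give, for
measurable $f\ge0$,
\begin{equation}\label{equ:frames}
\E f=\int\Theta(d\omega)\int_{[-n,n]^k}f(\bY_v)\,w(v)\,dv .
\end{equation}
Here $\Theta$ collects the integral against $\mu(dY')/Z_{\La_n}(Y')$, the sum over $k$
with weights $z^k/k!$, the integrals over second coordinates and spins, and the sum over
finite edge sets $B\subset E_{\La_n}(Y)$. For $\bY_v=(Y,B)$ the density is
\begin{equation}\label{equ:w}
w(v):=\prod_{b\in B}e^{-\be U(b)}(1-e^{-\be u(b)})
\prod_{b\in E_{\La_n}(Y)\setminus B}e^{-\be(U+u)(b)} .
\end{equation}
For frames with $Y_{\La_n^c}\in\YY'$ the negative terms of $H_{\La_n}(Y)$ are summable, so
this product converges in $[0,\infty)$ in any order.

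\begin{Lem}\label{Lem:energy}
For these frames and $\bY_v\in G$ we have
$\sqrt{w(T^+v)\,w(T^-v)}\ge w(v)\,e^{-\be\Sigma/2}$.
\end{Lem}

For a Lipschitz bijection $T$ of $\R^k$ and measurable $f\ge0$ we have
$\int f\,dv=\int(f\circ T)|\det DT|\,dv$, see Section~3.3.3 of \cite{EG}. We apply this to
$T^\pm$ in \eqref{equ:frames} and bound the arithmetic mean by the geometric mean. With
Lemmas~\ref{Lem:Jacobian} and \ref{Lem:energy} we obtain
\begin{align*}
\frac{\P(\T_n^+D)+\P(\T_n^-D)}2
&=\int\Theta(d\omega)\int_{[-n,n]^k}1_D(\bY_v)\,
\frac{w(T^+v)J^+(v)+w(T^-v)J^-(v)}2\,dv\\
&\ge\E\big(1_{D\cap G}\,e^{-\kappa\Sigma}\big)
\ \ge\ \P(D)-\P(G^c)-\kappa\,\E\Sigma .
\end{align*}
By \eqref{equ:bad} and \eqref{equ:Sigma} this is at least $\P(D)-\de$. This proves (T7)
and the theorem.\qed

\section{Proof of the lemmas}\label{Sec:4}

\subsection{Moment bound: Lemma~\ref{Lem:moment}}

For $\mu$-almost every $Y$ no pair lies in $K^U$. Given such a $Y$, the events
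$\{y\sim y'\}$ for different pairs are independent and have probability at most $g(y,y')$,
because $1-e^{-\be u}\le\be u\wedge1$. Every edge is a link, so \eqref{equ:Ruelle} gives
$\E|B|\le4n^2\xi^2[g]<\infty$.

By \eqref{equ:Ruelle} and the Cauchy--Schwarz inequality, the $m$-th term of
\eqref{equ:Q} contributes at most
\[
m\sum_{j=1}^m\xi^{m+1}\int f(y_0)\,(g+\psi)(y_0,y_1)\prod_{i=2}^mg(y_{i-1},y_i)\;
\|y_{j-1}-y_j\|^2\,dy_0\dots dy_m
\]
to $\E\sum_yf(y)Q(y)$. We integrate over $y_m,\dots,y_1$ in this order, each time using
one factor $\xi$. By \eqref{equ:g}, the integrals over $y_1$ and $y_j$ give at most $A$
and all others at most $\frac34$. So we may take
$M:=\xi\big(1+A^2\sum_{m\ge1}m^2(\frac34)^{m-2}\big)$.\qed

\subsection{Optimal enumerations: Lemma~\ref{Lem:order}}

Since $t$ is feasible and $F$ is nondecreasing in $\tau$, induction along $\eta$ gives
$t\le t^\eta$.

Now we build $\eta$ greedily. Given $y_1,\dots,y_{i-1}$, evaluate the right side of
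\eqref{equ:teta} for every remaining particle in place of $y_i$, and let $y_i$ be one with
the smallest value $\tau_i$. Every other remaining particle $y$ has a value $\ge\tau_i$,
and in particular $\phi(y)\ge\tau_i$. In the next step its value is replaced by the
minimum with $F_{y,y_i}(\tau_i)\ge\phi(y)\wedge\tau_i=\tau_i$. Hence
$0\le\tau_1\le\dots\le\tau_k$.

The resulting $t^\eta$ is feasible. Indeed, if $y'\prec y$, then \eqref{equ:feasible} holds
by \eqref{equ:teta}. For all other pairs
$t^\eta(y)\le\phi(y)\wedge t^\eta(y')\le F_{y,y'}(t^\eta(y'))$. Thus $t^\eta\le t$.\qed

\subsection{Good configurations: Lemma~\ref{Lem:good}}

We show by induction along the enumeration that every $y$ with a parent is linked to it.
By the induction hypothesis $y^*,\dots,\hat y$ is a path. Since $\bY\in G$ and
$\ell\le r\log n$ on $\La_n$, it follows from \eqref{equ:root}, \eqref{equ:phi} and
\eqref{equ:N} that
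\[
\phi(y^*)-t(y^*)\le\phi(y^*)-\phi(\hat y)\le\al\log(1+L\log n)\le\de\ep/2 .
\]
Suppose that $q:=d(y,y^*)\ge\ep$. Then $q=d_K(y,y^*)$, so
\[
\phi(y)-\phi(y^*)\le\al(q+\|K\|)\le\al(1+\|K\|/\ep)\,q\le\de q/2 .
\]
Adding the two estimates gives $\phi(y)\le t(y^*)+\de q$. As $\theta=1$ in \eqref{equ:F},
we get $t(y)=F_{y,y^*}(t(y^*))=\phi(y)$. This is impossible, since $y$ has a parent.\qed

\subsection{Bijectivity: Lemma~\ref{Lem:bijective}}

Induction in \eqref{equ:teta} shows that each $t^\eta$ is a Lipschitz function of $v$.
Moreover, since $F$ is $1$-Lipschitz in $p$ and $\de$-Lipschitz in $q$, and
$\al+\de\le\frac12$,
\begin{equation}\label{equ:triangular}
\begin{gathered}
t^\eta_i\text{ depends only on $v_i$ and the coordinates before it in $\eta$,}\\
\text{and it is $\tfrac12$-Lipschitz in $v_i$.}
\end{gathered}
\end{equation}
By Lemma~\ref{Lem:order}, $t=\min_\eta t^\eta$ is Lipschitz as well.

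\emph{Surjectivity.} Given $v'\in\R^k$, the continuous map $\tau\mapsto t(v'\mp\tau)$ sends
the cube $[0,c\sqrt{\log n}]^k$ into itself. By Brouwer's theorem it has a fixed point
$\tau$, and then $T^\pm(v'\mp\tau)=v'$.

\emph{Injectivity.} Suppose that $T^\pm v=T^\pm v'$ and that $I:=\{i:v_i\ne v_i'\}$ is not
empty. We have $|v_i-v_i'|=|t_i(v)-t_i(v')|$ for all $i$. By symmetry we may assume that
$\min_{i\in I}t_i(v)\le\min_{i\in I}t_i(v')$. Let $\eta$ be optimal for $v$, and let $i$ be
the first element of $I$ in $\eta$. Then $t_i(v)$ is the smaller of these two minima, so
$t_i(v)\le t_i(v')$. By Lemma~\ref{Lem:order} and \eqref{equ:triangular},
\[
|v_i-v_i'|=t_i(v')-t_i(v)\le t^\eta_i(v')-t^\eta_i(v)\le\tfrac12|v_i-v_i'|,
\]
which contradicts $i\in I$.

By \eqref{equ:t}, a labelled particle lies in $\La_n$ after the shift if and only if it did
before, and the same holds for the coincidence of two labelled particles. So $T^\pm$
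permutes $[-n,n]^k$, and also the set of those $v\in[-n,n]^k$ that describe $k$ distinct
particles. Finally, label the particles in $\La_n$ of a given configuration. Any preimage
under $\T_n^\pm$ inherits the labels and then has the same frame. Hence there is exactly
one preimage.\qed

\subsection{Jacobian estimate: Lemma~\ref{Lem:Jacobian}}

By Rademacher's theorem, $t$ and all $t^\eta$ are differentiable at almost every $v$. Fix
such a $v$ with $\bY_v\in G$, and let $\eta$ be optimal for $v$. The components of
$t^\eta-t$ are nonnegative and vanish at $v$, so $Dt(v)=Dt^\eta(v)$. By
\eqref{equ:triangular} this matrix is triangular in the order $\eta$, with diagonal
entries $\lambda_i\in[-\frac12,\frac12]$. Therefore
\[
\sqrt{J^+J^-}=\prod_i\sqrt{1-\lambda_i^2}\ \ge\ \exp\Big(-\sum_i\lambda_i^2\Big).
\]
Let $y$ be the particle with label $i$, and move only this particle, to $y+se_1$. By
\eqref{equ:teta}, $t_i^\eta$ is then at most
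\[
\phi(y+se_1)\ \text{ if $y$ has no parent},\qquad
F\big(\phi(y+se_1),d(y+se_1,y^*),t(y^*)\big)\ \text{ otherwise},
\]
with equality at $s=0$. By \eqref{equ:phi},
$|\phi(y+se_1)-\phi(y)|\le(a(y)+o(1))|s|$. Letting $s\to0$ from both sides, we get
$|\lambda_i|\le a(y)$ in the first case. In the second case the Lipschitz bounds for $F$,
together with \eqref{equ:root} for $y^*$ and \eqref{equ:phi}, give
\[
|\lambda_i|\le a(y)+\frac{\phi(y)-t(y^*)}\ep
\le a(y)+\frac{\phi(y)-\phi(\hat y)}\ep
\le\frac{a(y)}\ep\big(1+\|y-\hat y\|\big).
\]
By Lemma~\ref{Lem:good} we have $1+\|y-\hat y\|^2\le Q(y)$. So in both cases
$\lambda_i^2\le2\ep^{-2}a(y)^2Q(y)$, and we sum over $i$.\qed

\subsection{Energy estimate: Lemma~\ref{Lem:energy}}

Let $w_b$ be the factor of $b=yy'$ in \eqref{equ:w}, where the endpoints are named so that
$\vth:=t(y)-t(y')\ge0$. If $\vth=0$, then $T^\pm$ does not change $w_b$. If $\vth>0$, then
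\eqref{equ:t} gives $b\notin B$ and $\vth\le\frac14d_K(y,y')\le\frac14\|y-y'\|$. Hence
$(y+se_1,y')\in K^c$ for $|s|\le2\vth$, and $U+u=\bU$ on this segment. By Taylor's theorem
and \eqref{equ:psi},
\[
\bU(y+\vth e_1,y')+\bU(y-\vth e_1,y')-2\bU(y,y')\le\psi(y,y')\vth^2 .
\]
In both cases $w_b(T^+v)\,w_b(T^-v)\ge w_b(v)^2e^{-\be\psi(y,y')\vth^2}$. Taking the
product over $b$, we see that it suffices to show, for each $y\in Y$,
\[
\sum_{y'\in Y:\ t(y')<t(y)}\psi(y,y')\,(t(y)-t(y'))^2\le a(y)^2Q(y).
\]
For each such $y'$ consider the path $y'=y_1,\dots,y_m$ from $y'$ to its root, given by
Lemma~\ref{Lem:good}. It avoids $y$, since $t$ does not increase along it. By
\eqref{equ:root} and \eqref{equ:phi},
\[
t(y)-t(y')\le\phi(y)-\phi(y_m)\le a(y)\|y-y_m\| .
\]
Different $y'$ give different paths, so the claim follows from \eqref{equ:Q}.\qed

\subsection{Measurability}\label{Sec:meas}

As the diagonal of $S$ is measurable, countably many measurable sets separate the points
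of $S$. So there is a measurable injection $\iota:\R^2_S\to[0,1)$, and ordering by
$\lfloor\|y\|\rfloor+\iota(y)$ enumerates the particles of every configuration
measurably. In these coordinates $Q$, $G$ and $t=\min_\eta t^\eta$ are built from
measurable functions by countable operations. Thus $\T_n^\pm$ is measurable. For a compact
box $R\subset\R^k$ with a countable dense subset $R_0$, continuity shows that
$(T^\pm)^{-1}v'\in R$ if and only if $\inf_{v\in R_0}\|T^\pm v-v'\|=0$. This condition is
jointly measurable in $v'$ and the frame. Hence the inverse of $\T_n^\pm$ is measurable,
and so are the sets $\T_n^\pm D$.

\end{document}
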